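\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Loc}{\mathcal L}

\begin{document}
\title{\Large On a problem of Erd\H{o}s related to sum-free sets\\
and the local to global principle for subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\quad
A set $A=\{a_1<a_2<\cdots\}$ of positive integers is sum-free if no element is a sum of distinct smaller elements. Erd\H{o}s asked how small the gaps of such a set can be. For nondecreasing $\varphi(n)\ll n^{1/3}$, we prove that $a_{n+1}-a_n\le n\varphi(n)$ is attainable if and only if $\sum 1/(n\varphi(n))$ converges. We also find the exact density at which a local to global principle holds for sums of distinct elements. If $A$ has $\gg\sqrt{x/\log x}$ elements up to $x$ and satisfies an almost necessary size condition, then every large integer which is a subset sum of $A$ modulo every $d$ is a subset sum of $A$. This extends the theorem of Szemer\'edi and Vu on complete sequences, and it fails for every smaller order of magnitude.

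\medskip
\noindent{\bf Keywords:} sum-free set; complete sequence; subset sum; local to global principle.

\medskip
\noindent 2020 {\it Mathematics Subject Classification}: 11B13; 11B05; 11B75.

\section{Introduction}

Throughout, $\N=\{0,1,2,\ldots\}$, and $A=\{a_1<a_2<\cdots\}$ is an infinite set of positive integers. We write $A(x)=|A\cap[1,x]|$ and $A_n=\{a_1,\ldots,a_n\}$, and we use the same notation for other sets. The sum of the elements of a finite set $F$ is $\sigma(F)$, where $\sigma(\emptyset)=0$. Put
\[
 s_n=\sigma(A_n),\qquad \Delta(A)=\sup_{n\ge0}\,(a_{n+1}-s_n),
\]
\[
 \Sigma(A)=\{\sigma(F):F\subseteq A\text{ finite}\},\qquad
 \Loc(A)=\bigcap_{d\ge1}\bigl(\Sigma(A)+d\Z\bigr).
\]
Thus $\Loc(A)$ consists of the integers which no congruence excludes from $\Sigma(A)$. The notation $X\sim Y$ means that $X$ and $Y$ differ in finitely many elements. The set $A$ is \emph{complete} if $\Sigma(A)\sim\N$, and \emph{locally complete} if $\Loc(A)=\Z$. We say that the \emph{local to global principle} holds for $A$ if
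\[
 \Sigma(A)\sim\Loc(A)\cap\N.
\]

Chen, Yang and Zhao~\cite{CYZ} recently proved that a locally complete asymptotic basis is complete, and even that a bounded number of distinct summands suffices. In this way they solved a problem of Erd\H{o}s and Graham~\cite{EG}. Here we drop the assumption that $A$ is a basis, and ask how dense $A$ must be for such a principle to hold. The question is closely tied to an old problem on sets which avoid their own subset sums.

Call $A$ \emph{sum-free} if no element of $A$ is a sum of distinct smaller elements of $A$. Erd\H{o}s~\cite{Erdos62b} proved in 1962 that such a set has density zero. Deshouillers, Erd\H{o}s and Melfi~\cite{DEM} constructed sum-free sets with $a_n=n^{3+o(1)}$. \L uczak and Schoen~\cite{LS} proved that a sum-free set satisfies $A(x)\ll\sqrt{x\log x}$ for arbitrarily large $x$, and they gave examples with $A(x)\ge\sqrt x/(\log x)^{1/2+\varepsilon}$ for all large $x$. According to~\cite{Erdos98}, Graham found a sum-free set with $a_{n+1}-a_n<n^{1+o(1)}$. The following is Problem 876 in Bloom's list~\cite{Bloom}.

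\medskip
\noindent{\bf Erd\H{o}s's Problem.}
How small can $a_{n+1}-a_n$ be for a sum-free set? In particular, is $a_{n+1}-a_n<n$ possible?
\medskip

We answer it by a convergence test.

\begin{theorem}\label{thm1}
Let $\varphi(n)\ge1$ be nondecreasing, with $\varphi(n)\ll n^{1/3}$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The series $\sum_{n\ge1}1/(n\varphi(n))$ converges.
\item[\rm(b)] There is a sum-free set with $a_{n+1}-a_n\le n\varphi(n)$ for all large $n$.
\item[\rm(c)] There is a sum-free set with $a_n\ll n^2\varphi(n)$.
\end{enumerate}
\end{theorem}

So gaps of size $n\log n(\log\log n)^{1+\varepsilon}$ are possible, while gaps of size $O(n\log n\log\log n)$ are not, even on average. In particular the second question has a negative answer. The theorem also closes the gap between the two bounds of \L uczak and Schoen.

The main step is to show that a sum-free set which is too dense would contain a subset obeying the local to global principle. For general sets, the study of this principle also began around 1960. Erd\H{o}s~\cite{Erdos62a} proved that a locally complete set with $A(x)\ge Cx^{(\sqrt5-1)/2}$ is complete, and Folkman~\cite{Folkman} lowered the exponent to $1/2+\varepsilon$. After work of Hegyv\'ari~\cite{Hegyvari} and of \L uczak and Schoen~\cite{LS} at density $C\sqrt{x\log x}$, Szemer\'edi and Vu~\cite{SV} reached $A(x)\ge C\sqrt x$ with a large constant $C$; see also Chen~\cite{Chen}. On the other side, Cassels~\cite{Cassels} gave counterexamples with $A(x)\ge x^{1/2-\varepsilon}$.

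Some condition on the sizes of the terms is unavoidable. No subset sum lies strictly between $s_n$ and $a_{n+1}$, so $\Delta(A)<\infty$ whenever $\Sigma(A)$ contains an infinite arithmetic progression. This obstruction already occurs at density $c\sqrt x$ with $c$ small. Once it is excluded, the true threshold turns out to be $\sqrt{x/\log x}$.

\begin{theorem}[The local to global principle]\label{thm2}
Suppose that $A(x)\gg\sqrt{x/\log x}$ for all large $x$, and that $\Delta(A)<\infty$. Then the positive elements of $\Loc(A)\setminus\Sigma(A)$ form a set of density zero. If moreover
\begin{equation}\label{size}
 a_{n+1}\le s_n-n(\log n)^3\quad\text{for all large }n,
\end{equation}
then $\Sigma(A)\sim\Loc(A)\cap\N$. In particular, under \eqref{size}, $A$ is complete if and only if it is locally complete.
\end{theorem}

Since $s_n\ge n^2/2$, condition \eqref{size} differs from the necessary condition $\Delta(A)<\infty$ by a term of lower order. It is automatic if $A(x)\ge C\sqrt x$ with $C$ large, so Theorem~\ref{thm2} contains the theorem of Szemer\'edi and Vu. It cannot be weakened to $a_{n+1}\le s_n$. Indeed, let $A$ be a union of intervals $[x_k,2x_k]$, where $x_1=2$ and $x_{k+1}$ is the sum of all elements of the first $k$ intervals. Then $A(x)\gg\sqrt x$, the set $A$ is locally complete, and $a_{n+1}\le s_n$ for large $n$. But $x_{k+1}-1\notin\Sigma(A)$ for all $k$.

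The density in Theorem~\ref{thm2} is best possible.

\begin{theorem}\label{thm3}
Let $\omega(x)\to\infty$. There is a locally complete set $A$ with $s_n/a_{n+1}\to\infty$ and
\[
 A(x)\ge\frac1{\omega(x)}\sqrt{\frac x{\log x}}\quad\text{for all large }x,
\]
such that $\Sigma(A)$ has upper density at most $1/3$ and contains no infinite arithmetic progression.
\end{theorem}

As in~\cite{CYZ}, the passage from local to global rests on a uniformity statement for the local conditions. In our setting one modulus controls all the others.

\begin{theorem}\label{thm4}
Suppose that $A(x)\gg\sqrt{x/\log x}$ for all large $x$, and that $\Delta(A)<\infty$. Then $\Loc(A)=\Sigma(A)+q\Z$ for some integer $q\ge1$.
\end{theorem}

Hence $\Sigma(A)$ is eventually periodic for every set in Theorem~\ref{thm2} which satisfies \eqref{size}.

Our method builds on the completeness criterion of Bergelson and Simmons~\cite{BS}, which was recently strengthened by Fan~\cite{Fan}; see also~\cite{Pert} for a version giving arithmetic progressions. These criteria require disjoint parts of $A$ with finite $\Delta$, and those of \cite{BS,Fan} impose the local conditions on a designated part. Under the hypotheses of Theorem~\ref{thm2}, two such parts need not exist, and the local conditions concern $A$ as a whole. We overcome this by making the torus argument of~\cite{BS} uniform in the frequency and applying it in the groups $\Z/d\Z$.

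Section 2 collects the lemmas. Section 3 treats the local problem and proves Theorem~\ref{thm4}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections 4 and 5, and Erd\H{o}s's problem is settled in Section 6.

\section{Preparations}

Let $\|\alpha\|$ be the distance from $\alpha$ to the nearest integer. For a point of $\T^r=(\mathbb R/\Z)^r$, take the maximum over the coordinates. We call a set $C$ \emph{divergent} if $\sum_{c\in C}\|c\alpha\|=\infty$ for every irrational $\alpha$. Deleting finitely many elements preserves both divergence and the finiteness of $\Delta$.

We say that $C$ has \emph{local period} $q$ if $\Loc(C)=\Sigma(C)+q\Z$, that is, if
\[
 \Sigma(C)+q\Z\subseteq\Sigma(C)+d\Z\quad\text{for every }d\ge1.
\]
Every superset $C'$ of $C$ then has local period $q$, because $\Sigma(C')=\Sigma(C)+\Sigma(C'\setminus C)$.

The first lemma is standard; compare~\cite[Lemma 3.2]{BE}.

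\begin{lemma}\label{lem1}
Let $\Delta=\Delta(A)<\infty$ and $0\le k\le m$. For every integer $t\in[0,s_m]$ there is $u\in\Sigma(A_m\setminus A_k)$ with $0\le t-u<s_k+\Delta$. In particular, $|\Sigma(A)\cap[0,N]|\ge N/\Delta$ for every $N\in\N$.
\end{lemma}
\begin{proof}
Use induction on $m$, taking $u=0$ when $m=k$. Let $m>k$. If $t\ge a_m$, apply the induction hypothesis to $t-a_m$. If $t\le s_{m-1}$, apply it to $t$. Otherwise $s_{m-1}<t<a_m\le s_{m-1}+\Delta$, and $u=s_{m-1}-s_k$ works. The last assertion follows from the case $k=0$.
\end{proof}

The stabilizer of $U\subseteq\Z/d\Z$ is $\{h:U+h=U\}$, and $U$ is \emph{aperiodic} if its stabilizer is $\{0\}$. We quote Kneser's theorem~\cite{Kneser} and a theorem of DeVos, Goddyn, Mohar and \v S\'amal~\cite{DGMS}.

\begin{lemma}[\cite{Kneser,DGMS}]\label{lem2}
{\rm(i)} If $U_1,\ldots,U_k\subseteq\Z/d\Z$ are nonempty and $H$ is the stabilizer of their sum, then $|U_1+\cdots+U_k|\ge\sum_i|U_i+H|-(k-1)|H|$.

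{\rm(ii)} If $Y$ is a set of nonzero elements of $\Z/d\Z$ and $\Sigma(Y)$ is aperiodic, then $|\Sigma(Y)|\ge1+|Y|^2/64$.
\end{lemma}

\begin{lemma}\label{lem3}
Let $X$ be a set of positive integers and $d\ge1$. There is $e\mid d$ such that $\Sigma(X)+d\Z=\Sigma(X)+e\Z$ and $\Sigma(X)\bmod e$ is aperiodic. If $\Sigma(X)\bmod d$ is itself aperiodic, then the following hold.
\begin{enumerate}
\item[\rm(i)] $\Sigma(X')\bmod d$ is aperiodic for every $X'\subseteq X$.
\item[\rm(ii)] Fewer than $d$ elements of $X$ are not divisible by $d$.
\item[\rm(iii)] If $Y_1,\ldots,Y_k\subseteq X$ are disjoint, and the elements of each $Y_j$ are distinct and nonzero modulo $d$, then
$|\Sigma(Y_1\cup\cdots\cup Y_k)\bmod d|\ge\frac1{64}\sum_j|Y_j|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\Z/d\Z$ be the stabilizer of $\Sigma(X)\bmod d$. This gives the first assertion. Part (i) follows from $\Sigma(X)=\Sigma(X')+\Sigma(X\setminus X')$. By (i) and Kneser's theorem,
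\[
 |\Sigma(Y_1\cup\cdots\cup Y_k)\bmod d|\ge1+\sum_j\bigl(|\Sigma(Y_j)\bmod d|-1\bigr).
\]
Taking the $Y_j$ to be singletons gives (ii), and Lemma~\ref{lem2}(ii) gives (iii).
\end{proof}

Next comes a form of Bogolyubov's lemma.

\begin{lemma}\label{lem4}
Let $0<\delta\le1$, $r=\lceil16\delta^{-6}\rceil$ and $\rho=\delta^3/8$. Let $U_1,U_2,U_3\subseteq\Z/d\Z$ have at least $\delta d$ elements each. Then there are $x_0\in U_1+U_2+U_3$ and $\theta\in\T^r$ such that $x_0+y\in U_1+U_2+U_3$ for every integer $y$ with $\|y\theta\|<\rho$.
\end{lemma}
\begin{proof}
Put $f_i(\xi)=d^{-1}\sum_{u\in U_i}e^{-2\pi\mathrm i\xi u/d}$. The number of representations of $x$ in $U_1+U_2+U_3$ is $d^2R(x)$, where
\[
 R(x)=\sum_{\xi\bmod d}f_1(\xi)f_2(\xi)f_3(\xi)e^{2\pi\mathrm i\xi x/d}.
\]
The mean of $R$ is at least $\delta^3$, so $R(x_0)\ge\delta^3$ for some $x_0$. By Parseval's identity, $\sum_\xi|f_2(\xi)f_3(\xi)|\le1$, and at most $r$ values of $\xi$ satisfy $|f_1(\xi)|\ge\delta^3/4$. Take the corresponding numbers $\xi/d$ as the coordinates of $\theta$, adding zeros if necessary. If $\|y\theta\|<\rho$, then
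$|R(x_0+y)-R(x_0)|\le\max\{2\pi\rho,\delta^3/2\}<\delta^3$. Hence $R(x_0+y)>0$.
\end{proof}

The first half of the next proof is the argument of~\cite[Claims 2.13 and 2.14]{BS}. The second half makes the conclusion uniform in $\theta$.

\begin{lemma}\label{lem5}
Let $C=\{c_1<c_2<\cdots\}$ be divergent, with $\Delta(C)<\infty$. Given $r\ge1$ and $\rho>0$, there are positive integers $G,M,m_0$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $G\mid c_n$ for all $n>m_0$.
\item[\rm(ii)] If $\theta\in\T^r$, $m\ge m_0$, $t\in\Sigma(C)+G\Z$ and $0\le t\le\sigma(C_m)$, then some $u\in\Sigma(C_m)$ satisfies $|t-u|\le M$ and $\|(t-u)\theta\|<\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\theta\in\T^r$. Let $H$ be the closure of $\Z\theta$, let $H_n$ be the closure of $\Sigma(C\setminus C_n)\theta$, and put $H_\infty=\bigcap_nH_n$. Two points of $H_\infty$ can be approximated using disjoint subsets of any tail of $C$. So the compact set $H_\infty$, which contains $0$, is closed under addition. It is therefore a subgroup.

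Suppose that $k\in\Z^r$ annihilates $H_\infty$, and put $\alpha=k\cdot\theta$. By compactness there is $n$ such that $\|v\alpha\|<1/4$ for all $v\in\Sigma(C\setminus C_n)$. Represent each $c\alpha$, $c\in C\setminus C_n$, in $(-1/4,1/4)$. The partial sums of the positive representatives cannot reach $1/4$, since the first one to do so would lie in $[1/4,1/2)$. The negative ones behave in the same way. Thus $\sum_c\|c\alpha\|<\infty$, and $\alpha$ is rational.

The annihilator of $H_\infty$ is finitely generated, so by duality $g\theta\in H_\infty$ for some $g\ge1$. Take the least such $g$. Then $H$ is the union of $g$ cosets of $H_\infty$, and $H\setminus H_\infty$ is compact. Hence $H_{n_1}=H_\infty$ for some $n_1$. It follows that $g\mid c_n$ for $n>n_1$. Put
\[
 K_\theta=\Sigma(C)+g\Z=\Sigma(C_{n_1})+g\Z.
\]
Choose $n_2>n_1$ so that every point of $H_\infty$ has distance less than $\rho/2$ from the set $\Sigma(C_{n_2}\setminus C_{n_1})\theta$. Then for each $z\in K_\theta$ there is $v\in\Sigma(C_{n_2})$ with $\|(z-v)\theta\|<\rho/2$.

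Put $M_\theta=\sigma(C_{n_2})+\Delta(C)$. Let $m\ge n_2$ and $t\in K_\theta\cap[0,\sigma(C_m)]$. Lemma~\ref{lem1} gives $w\in\Sigma(C_m\setminus C_{n_2})$ with $0\le t-w<M_\theta$. As $g\mid w$, we have $z=t-w\in K_\theta$. Take $v$ as above, and put $u=v+w\in\Sigma(C_m)$. Then $|t-u|\le M_\theta$ and $\|(t-u)\theta\|<\rho/2$. Consequently
\[
 \|(t-u)\theta'\|<\rho\quad\text{whenever}\quad\|\theta'-\theta\|<\rho/(2M_\theta).
\]
Finitely many of these neighbourhoods cover $\T^r$. Let $G$ be the least common multiple of the corresponding numbers $g$, and let $M$ and $m_0$ be the largest of the corresponding $M_\theta$ and $n_2$. Since $\Sigma(C)+G\Z\subseteq K_\theta$ for each centre $\theta$, the lemma follows.
\end{proof}

For $1\le i\le5$, put $A^{(i)}=\{a_n:n\equiv i\pmod5\}$.

\begin{lemma}\label{lem6}
Suppose that $s_n\ge9a_{n+1}$ for all large $n$. Then $\Delta(A^{(i)})<\infty$ for each $i$. If in addition $A^{(4)}$ is divergent and $A^{(5)}$ has local period $q$, then $\Loc(A)=\Sigma(A)+q\Z$ and $\Sigma(A)\sim\Loc(A)\cap\N$.
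\end{lemma}
\begin{proof}
For large $n$, the terms preceding $a_{n+1}$ in its class have sum
\[
 a_{n-4}+a_{n-9}+\cdots\ge s_{n-4}/5\ge(s_n-4a_{n+1})/5\ge a_{n+1}.
\]
This proves the first assertion.

Put $K=\Sigma(A)+q\Z$. Since $A\supseteq A^{(5)}$, we have $K=\Loc(A)$. Choose a finite set $F\subseteq A$ with $\Sigma(F)+q\Z=K$, and put $E=A^{(5)}\cup F$. Then $E$ has local period $q$, and $\Sigma(E)+q\Z=K$.

Let $X_i=A^{(i)}\setminus F$ for $i=1,2,3$, and let $C=A^{(4)}\setminus F$. Put $\delta=1/(5\max_i\Delta(X_i))$. Take $r,\rho$ from Lemma~\ref{lem4}, and then $G,M,m_0$ from Lemma~\ref{lem5} for the set $C$. Fix an integer $N>M$. By Lemma~\ref{lem1}, we may apply Lemma~\ref{lem4} to the sets $U_i=\Sigma(X_i)\cap[0,N]$ modulo $5N$. We obtain $\theta$ and an integer $x_0\in U_1+U_2+U_3$.

If $|y|\le M$ and $\|y\theta\|<\rho$, then $x_0+y\in(-N,4N)$ is congruent modulo $5N$ to an element of $U_1+U_2+U_3\subseteq[0,3N]$. So it equals that element. For any $t\in G\N$, Lemma~\ref{lem5} writes $t=u+y$ with $u\in\Sigma(C)$ and such a $y$. Hence
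\[
 x_0+G\N\subseteq\Sigma(A\setminus E).
\]
Now $K\subseteq\Sigma(E)+G\Z$, so $\Sigma(A)$ contains every large element of $x_0+K$. Finally, $x_0+\Sigma(E)\subseteq\Sigma(A)$ gives $x_0+K\subseteq K$. As $K$ is a union of classes modulo $q$, we have $x_0+K=K$.
\end{proof}

The next lemma is our source of divergent sets.

\begin{lemma}\label{lem7}
Let $\psi(n)\ge1$ and $\psi(n)\ll n^{1/3}$. Let $C=\{c_1<c_2<\cdots\}$ satisfy $c_n\le n^2\psi(n)$ for large $n$. Let $\alpha$ be irrational, with $\sum_n\|c_n\alpha\|<\infty$, and let $I$ be the union of the intervals $[q^{1/2},q^{2/3}]$ over the denominators $q$ of the convergents of $\alpha$. Then
\[
 \sum_{n\in I}\frac1{n\psi(n)}<\infty.
\]
In particular, every set with $c_n\ll n^2\log n$ is divergent.
\end{lemma}
\begin{proof}
Let $q$ be a large denominator. By the best approximation property of convergents, $\|h\alpha\|>1/(2q)$ for $0<|h|<q$. So among any $q$ consecutive integers $a$, at most $4\tau q+1$ satisfy $\|a\alpha\|\le\tau$. For $x\ge q$ this gives
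\[
 |\{1\le a\le x:\|a\alpha\|\le\tau\}|\le8\tau x+2x/q.
\]
For $q^{1/2}\le n\le q^{2/3}$, take $x=n^2\psi(n)$ and $\tau=1/(32n\psi(n))$. Since $n\psi(n)\ll q^{8/9}$, the right side is at most $n/2$. Thus at least half of $c_1,\ldots,c_n$ satisfy $\|c\alpha\|>\tau$. If $u_1\ge u_2\ge\cdots$ is the decreasing rearrangement of the numbers $\|c_n\alpha\|$, we conclude that
\[
 u_{\lceil n/2\rceil}>\frac1{32n\psi(n)}\quad\text{for all large }n\in I.
\]
Summing over $n$ proves the first assertion. If $\psi(n)=K\log(n+2)$, each interval contributes $K^{-1}\log(4/3)+o(1)$, and infinitely many of the intervals are pairwise disjoint. So no such $\alpha$ exists.
\end{proof}

The last lemma is a simple result of the type proved by S\'ark\"ozy~\cite{Sarkozy}. Like \cite[Lemmas 3 and 4]{CYZ}, it uses integers having many disjoint representations.

\begin{lemma}\label{lem8}
Let $B\subseteq\{1,\ldots,N\}$ be nonempty, put $\lambda=N/|B|$, and suppose that $|B|\ge800\lambda^2$. Then there are positive integers $d\le4\lambda$ and $w\le18\lambda N$ such that $\Sigma(B)$ contains every multiple of $d$ in $[w,w+2N]$.
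\end{lemma}
\begin{proof}
Put $b=|B|$. The two-element subsets of $B$ with a given sum are pairwise disjoint, so there are at most $b/2$ of them. Let $D\subseteq[1,2N]$ be the set of sums attained by at least $b/(16\lambda)$ such subsets. Then
\[
 \frac{b(b-1)}2\le\frac{b|D|}2+\frac{2Nb}{16\lambda}=\frac{b|D|}2+\frac{b^2}8,
\]
whence $|D|\ge b/2$. Put $\ell=\max D$ and $d=\gcd D$. We have $b/2\le\ell\le2N$ and $d\le\ell/|D|\le4\lambda$.

The set $\overline D=D\bmod\ell$ has $|D|$ elements and generates $d\Z/\ell\Z$. Let $k=\lceil8\lambda\rceil\le9\lambda$, and let $H$ be the stabilizer of the $k$-fold sumset $k\overline D$. If $\overline D\not\subseteq H$, then $|\overline D+H|\ge2|H|$, because $0\in\overline D$. Kneser's theorem would then give $|k\overline D|>k|D|/2\ge2N\ge\ell$, which is impossible. Hence $k\overline D=d\Z/\ell\Z$.

Put $w=k\ell$, and let $x\in[w,w+2N]$ be a multiple of $d$. Then $x$ is a sum of $k$ elements of $D$ and at most $k+2N/\ell$ further copies of $\ell$. This uses at most $22\lambda$ elements of $D$ in all. Each of them is the sum of at least $b/(16\lambda)\ge50\lambda$ disjoint pairs from $B$. We can therefore replace them one after another by pairs which avoid the fewer than $44\lambda$ elements already used.
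\end{proof}

\section{One modulus decides local representability}

Let $A$ satisfy the hypotheses of Theorem~\ref{thm4}. Choose $0<c\le1$ with $A(x)\ge c\sqrt{x/\log x}$ for large $x$. Then $a_n\ll n^2\log n$, so $A$ is divergent by Lemma~\ref{lem7}.

We claim that there is $d_0$ such that
\begin{equation}\label{claim}
 \Sigma(A\cap[1,d^2])\bmod d\ \text{ is not aperiodic for any }d>d_0.
\end{equation}
Put $\delta=c^2/64000$. Take $r,\rho$ from Lemma~\ref{lem4}, and take $G,M,m_0$ from Lemma~\ref{lem5} for the set $A$. None of these depends on $d$. Let $d$ be large, and suppose that the set in \eqref{claim} is aperiodic.

Put $m=\lceil\sqrt{2Gd}\rceil$. Then $m\ge m_0$, $s_m\ge Gd$ and $a_m\le d^2$. Let $X$ consist of the elements of $A\setminus A_m$ which are at most $d^{3/2}$ and are not divisible by $d$. For each integer $J\in[d^{1/4},d^{1/2}]$,
\[
 X(Jd)\ge c\sqrt{\frac{Jd}{\log(Jd)}}-m-J\ge\frac c2\sqrt{\frac{Jd}{\log d}}.
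\]
Distribute the elements of $X$, in increasing order, cyclically among three sets $X_1,X_2,X_3$. Then $X_i(Jd)\ge(c/7)\sqrt{Jd/\log d}$ for the same $J$.

Fix $i$, and put $Y_j=X_i\cap((j-1)d,jd]$. The elements of $Y_j$ are distinct and nonzero modulo $d$. By Hardy's inequality,
\[
 \sum_j|Y_j|^2\ge\frac14\sum_J\left(\frac{X_i(Jd)}J\right)^2
 \ge\frac{c^2d}{196\log d}\sum_{d^{1/4}\le J\le d^{1/2}}\frac1J\ge\frac{c^2d}{1000}.
\]
Lemma~\ref{lem3}(iii) now gives $|\Sigma(X_i)\bmod d|\ge\delta d$. By Lemma~\ref{lem4}, there are $\theta\in\T^r$ and an integer $x_0\in\Sigma(X)$ such that
\[
 x_0+y\in\Sigma(X)+d\Z\quad\text{whenever }\|y\theta\|<\rho.
\]
Since $m\ge m_0$, all elements of $X$ are divisible by $G$, and so is $x_0$.

Take any $z\in\Sigma(A)+G\Z$, and choose $t\in[0,Gd)$ with $t\equiv z-x_0\pmod{Gd}$. Then $t\in\Sigma(A)+G\Z$ and $t\le s_m$. Lemma~\ref{lem5} gives $u\in\Sigma(A_m)$ with $\|(t-u)\theta\|<\rho$. Therefore
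\[
 z\in u+\bigl(x_0+(t-u)\bigr)+d\Z\subseteq\Sigma(A_m)+\Sigma(X)+d\Z\subseteq\Sigma(A\cap[1,d^2])+d\Z.
\]
It follows that $G$ belongs to the stabilizer of the set in \eqref{claim}. As $d>G$, this is a contradiction, and \eqref{claim} is proved.

Put $q=d_0!$ and $K=\Sigma(A)+q\Z$. Choose $y_0$ with $\Sigma(A\cap[1,y_0])+q\Z=K$. We show that
\begin{equation}\label{local}
 K\subseteq\Sigma(A\cap[1,y])+d\Z\quad\text{for all }d\ge1\text{ and }y\ge\max\{d^2,y_0\}.
\end{equation}
Write $Y=A\cap[1,y]$. By Lemma~\ref{lem3}, there is $e\mid d$ such that $\Sigma(Y)+d\Z=\Sigma(Y)+e\Z$ and $\Sigma(Y)\bmod e$ is aperiodic. Since $A\cap[1,e^2]\subseteq Y$, Lemma~\ref{lem3}(i) and \eqref{claim} give $e\le d_0$. Thus $e\mid q$, and $\Sigma(Y)+d\Z\supseteq\Sigma(Y)+q\Z=K$.

By \eqref{local}, $\Loc(A)=K$. This proves Theorem~\ref{thm4}.\qed

\section{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
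Recall that $a_n\ll n^2\log n$. We distinguish two cases.

\smallskip
\emph{Case 1: $s_n\ge9a_{n+1}$ for all large $n$.}
Each $A^{(i)}$ has counting function $\gg\sqrt{x/\log x}$, and has finite $\Delta$ by Lemma~\ref{lem6}. So $A^{(4)}$ is divergent by Lemma~\ref{lem7}, and $A^{(5)}$ has a local period by Theorem~\ref{thm4}. Lemma~\ref{lem6} gives $\Sigma(A)\sim\Loc(A)\cap\N$.

\smallskip
\emph{Case 2: $s_n<9a_{n+1}$ for infinitely many $n$.}
Let $q$, $y_0$ and $K=\Loc(A)$ be as in Section 3. If $a\in A$ and $a>y_0$, then $\Sigma(A\cap[1,y_0])+a\subseteq\Sigma(A)$, so $K+a\subseteq K$. Since $K$ is a union of classes modulo $q$, we obtain
\begin{equation}\label{inv}
 K+a=K\qquad(a\in A,\ a>y_0).
\end{equation}

Take a large $n$ with $s_n<9a_{n+1}$, so that $s_n\ll n^2\log n$. Put
\[
 b=\lfloor n/4\rfloor,\qquad m=2b,\qquad N=a_m,\qquad y=(\log n)^3.
\]
Then $m\le N\le2s_n/n\ll n\log n$. Split $A_m$ into
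\[
 Y=A\cap[1,y],\qquad B=A_b\setminus Y,\qquad T=A_m\setminus A_b.
\]
We have $\sigma(Y)\le y^2\le N$ and $\sigma(T)\ge s_m/2$. Also $|B|\ge b/2$, so $\lambda=N/|B|\ll\log n$. Lemma~\ref{lem8} gives $d\ll\log n$ and $w\ll n(\log n)^2$ such that $\Sigma(B)$ contains the multiples of $d$ in $[w,w+2N]$. Put $W=w+N\ll n(\log n)^2$. We claim that
\begin{equation}\label{middle}
 K\cap[W,s_m-W]\subseteq\Sigma(A_m).
\end{equation}
The map $x\mapsto s_m-x$ preserves $\Sigma(A_m)$, and hence also $K=\Sigma(A_m)+q\Z$. So it suffices to consider $x\in K$ with $W\le x\le s_m/2$.

Adding the elements of $T$ one at a time, we find $u\in\Sigma(T)$ with $W\le x-u<W+N$. By \eqref{inv}, $x-u\in K$. Since $y\ge\max\{d^2,y_0\}$, \eqref{local} gives $v\in\Sigma(Y)$ with $d\mid x-u-v$. Now $x-u-v\in[w,w+2N]$, so $x-u-v\in\Sigma(B)$. This proves \eqref{middle}.

By Lemma~\ref{lem1}, the intervals $[u,u+s_m+\Delta(A))$ with $u\in\Sigma(A\setminus A_m)$ cover $\N$. By \eqref{inv} and \eqref{middle}, each of them contains at most $2W+\Delta(A)$ elements of $K\setminus\Sigma(A)$. A minimal subfamily covering $[0,x]$ covers no point more than twice. Hence the upper density of $K\setminus\Sigma(A)$ is at most
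\[
 \frac{2(2W+\Delta(A))}{s_m}\ll\frac{(\log n)^2}n.
\]
Letting $n\to\infty$ proves the first assertion of the theorem.

Finally, assume \eqref{size}, and fix one large $n$ as above. Then $a_{j+1}+W\le s_j-W$ for every $j\ge m$. So $[W,s_j-W]$ and its translate by $a_{j+1}$ together cover $[W,s_{j+1}-W]$. Starting from \eqref{middle} and using \eqref{inv}, we obtain by induction
\[
 K\cap[W,s_j-W]\subseteq\Sigma(A_j)\qquad(j\ge m).
\]
Thus $K\cap[W,\infty)\subseteq\Sigma(A)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

Following Cassels~\cite{Cassels}, we construct $A$ so that $\sum_{a\in A}\|a\alpha\|$ is small for an irrational $\alpha$. To reach the threshold, we take $\alpha$ to be very well approximable.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $\varepsilon_k=2^{-k-2}$ for $k\ge1$. Choose an irrational $\alpha$ whose convergents $p_k/q_k$ satisfy, for all $k\ge1$,
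\[
 q_k\ge\varepsilon_k^{-3},\qquad q_{k+1}\ge q_k^4,\qquad
 \omega(x)\ge2/\varepsilon_k\quad(x\ge q_k).
\]
For a given $k$, write $p,q,q',\varepsilon$ for $p_k,q_k,q_{k+1},\varepsilon_k$. Recall that $|\alpha-p/q|<1/(qq')$. For $i\ge0$ with $4^i\le q$, put $\tau_i=\varepsilon2^{-i}(q\log q)^{-1/2}$ and
\[
 B_{k,i}=\{1\le n\le4^iq:\|np/q\|\le\tau_i\}.
\]
Also put $D_k=\{jq:1\le j\le\varepsilon\sqrt{q'}\}$. With $J=\lfloor\tau_iq\rfloor$, we have
\begin{equation}\label{count}
 |B_{k,i}|=4^i(2J+1)\ge\varepsilon2^i\sqrt{q/\log q}
\end{equation}
and
\[
 \sum_{n\in B_{k,i}}\|np/q\|=\frac{4^iJ(J+1)}q\le\frac{2\varepsilon^2}{\log q}.
\]
There are at most $\log q$ values of $i$, and each $B_{k,i}$ lies in $[1,q^2]$. Therefore
\[
 \sum_{n\in\bigcup_iB_{k,i}}\|n\alpha\|\le2\varepsilon^2+\frac{q^3}{q'}\le3\varepsilon^2,
 \qquad
 \sum_{n\in D_k}\|n\alpha\|\le\sum_{j\le\varepsilon\sqrt{q'}}\frac j{q'}\le\varepsilon^2.
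\]
Next choose integers $0<z_1<z_2<\cdots$ with $z_j\equiv1\pmod{j!}$ and $\|z_j\alpha\|<2^{-j}/12$. Let $A$ be the union of all the sets $B_{k,i}$ and $D_k$, together with the numbers $z_j$.

For each $d$, infinitely many elements of $A$ are congruent to $1$ modulo $d$. So $A$ is locally complete. On the other hand,
\[
 \sum_{a\in A}\|a\alpha\|<4\sum_{k\ge1}\varepsilon_k^2+\frac1{12}=\frac16.
\]
Thus $\Sigma(A)\subseteq\{n:\|n\alpha\|<1/6\}$. The latter set has density $1/3$ and contains no infinite arithmetic progression.

Let $q\le x\le q'$. If $x\le q^2$, choose $i$ with $4^iq\le x<4^{i+1}q$. Then \eqref{count} gives $A(x)\ge(\varepsilon/2)\sqrt{x/\log x}$. If $x>q^2$, then $A(x)\ge D_k(x)\ge\lfloor\varepsilon\sqrt x\rfloor\ge(\varepsilon/2)\sqrt x$. In both cases the required lower bound follows.

It remains to show that $V(x)=\sigma(A\cap[1,x])$ satisfies $V(x)/x\to\infty$, because $s_n=V(a_{n+1}-1)$. Put $R_k=\sigma(D_k)/q_{k+1}$, so that $R_k\ge\varepsilon_k^2q_k/8\to\infty$. Again let $q\le x\le q'$, now with $k\ge2$. If $x\ge\max D_k$, then $V(x)\ge R_kx$. Otherwise the multiples of $q$ give $V(x)\ge x^2/(8q)$, while $D_{k-1}\subseteq[1,q]$ gives $V(x)\ge R_{k-1}q$. Taking the geometric mean, we get $V(x)\ge x\sqrt{R_{k-1}/8}$.
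\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We first record what sum-freeness gives by counting. Inequality \eqref{pack} below is the device used by Erd\H{o}s~\cite{Erdos62b} to prove density zero.

\begin{lemma}\label{lem9}
Let $C=\{c_1<c_2<\cdots\}$ be sum-free, with $c_n\ll n^{7/3}$. Then
\begin{enumerate}
\item[\rm(i)] $\sigma(C_n)/c_{n+1}\to\infty$;
\item[\rm(ii)] for every large $q$, more than $q^{21/20}$ elements of $C\cap[1,q^4]$ are not divisible by $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_1<\cdots<e_n$ be elements of $C$ divisible by $q$, and let $1\le m<n$. The numbers
\[
 e_i+(e_1+\cdots+e_j)\qquad(m<i\le n,\ 0\le j\le m)
\]
are distinct. Indeed, a coincidence would give $e_i=e_{i'}+e_{j+1}+\cdots+e_{j'}$ with $j<j'\le m<i'$. They are positive multiples of $q$, so
\begin{equation}\label{pack}
 q(m+1)(n-m)\le e_n+me_m.
\end{equation}

For (i), take $q=1$, $e_i=c_i$ and $m=\lfloor\kappa n^{3/7}\rfloor$, where $\kappa>0$ is so small that $c_m\le n/4$ for large $n$. Then \eqref{pack} gives $c_n\ge mn/4\gg n^{10/7}$. Hence $\sigma(C_n)\gg n^{17/7}$, and $17/7>7/3$.

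Suppose that (ii) fails for a large $q$. Put $m=\lfloor q^{21/20}\rfloor$ and $n=\lfloor q^{3/2}\rfloor$. Since $c_{n+m}\ll q^{7/2}$, we have $c_{n+m}\le q^4$. So the first $n$ multiples of $q$ in $C$ exist and satisfy $e_j\le c_{j+m}$. The right side of \eqref{pack} is then $\ll n^{7/3}+m^{10/3}\ll q^{7/2}$, whereas the left side is $\gg q^{71/20}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
As $\varphi$ is nondecreasing, (b) implies (c).

\smallskip
\emph{{\rm(a)} implies {\rm(b)}.}
We use an irrational rotation, as in~\cite{DEM,LS}. Let $\alpha=(\sqrt5-1)/2$, let $\{\cdot\}$ denote the fractional part, and let $0<t<1/2$. There is a convergent $p/q$ of $\alpha$ with $4/t<q\le8/t$. As $a$ runs over $q$ consecutive integers, the points $a\alpha$ lie within $1/q$ of the $q$ points of a translate of $q^{-1}\Z/\Z$. So one of them satisfies $t<\{a\alpha\}<2t$.

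Put $f(n)=n\varphi(n)$ and $t_n=8/f(\max\{n-1,n_0\})$. The sequence $t_n$ is nonincreasing. By (a) we have $\varphi(n)\to\infty$, and $\sum_nt_n<1/2$ if $n_0$ is large. Starting from $a_0=0$, choose $a_1,a_2,\ldots$ with
\[
 0<a_n-a_{n-1}\le8/t_n,\qquad t_n<\{a_n\alpha\}<2t_n.
\]
Then $a_{n+1}-a_n\le f(n)$ for $n\ge n_0$. Suppose that $a_n$ is a sum of distinct smaller terms $a_i$. There are at least two of them, so the sum of their fractional parts $\{a_i\alpha\}$ lies in $(2t_n,1)$. But this sum is congruent to $\{a_n\alpha\}\in(0,2t_n)$ modulo $1$, which is impossible. Hence the set is sum-free.

\smallskip
\emph{{\rm(c)} implies {\rm(a)}.}
Suppose that $A$ is sum-free, that $a_n\ll n^2\varphi(n)$, and that $\sum1/(n\varphi(n))=\infty$. Let $B=\{a_2,a_4,a_6,\ldots\}$. We verify the hypotheses of Lemma~\ref{lem6} for $B$. The condition on the partial sums holds by Lemma~\ref{lem9}(i).

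Let $C=\{c_1<c_2<\cdots\}$ be one of the five sets $B^{(i)}$. Then $C$ is sum-free, and
\[
 c_n\le a_{10n}\le n^2\psi(n),\qquad\psi(n)=K\varphi(10n),
\]
for a constant $K\ge1$. The function $\psi$ is nondecreasing, $\psi(n)\ll n^{1/3}$, and
\begin{equation}\label{div}
 \sum_{n\ge1}\frac1{n\psi(n)}=\infty.
\end{equation}

First, $C$ has a local period. By Lemma~\ref{lem9}(ii) and Lemma~\ref{lem3}(ii), the moduli $e$ for which $\Sigma(C)\bmod e$ is aperiodic are bounded by some $d_0$. By the first assertion of Lemma~\ref{lem3}, $d_0!$ is a local period of $C$.

Second, $C$ is divergent. Suppose that $\sum_n\|c_n\alpha\|<\infty$ for an irrational $\alpha$ with convergents $p_k/q_k$. If $q_{k+1}>q_k^5$ and $k$ is large, then every $c\le q_k^4$ not divisible by $q_k$ satisfies
\[
 \|c\alpha\|\ge\frac1{q_k}-\frac c{q_kq_{k+1}}\ge\frac1{2q_k}.
\]
Lemma~\ref{lem9}(ii) then gives $\sum_n\|c_n\alpha\|\ge q_k^{1/20}/2$. This can happen for only finitely many $k$, so $q_{k+1}\le q_k^5$ for all large $k$. We may therefore choose large denominators $Q_1<Q_2<\cdots$ with $Q_j^2\le Q_{j+1}\le Q_j^{10}$. The intervals $[Q_j^{1/2},Q_j^{2/3}]$ are disjoint. Put $\psi_j=\psi(\lfloor Q_j^{2/3}\rfloor)$. By monotonicity,
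\[
 \sum_{Q_j^{1/2}\le n\le Q_j^{2/3}}\frac1{n\psi(n)}\ge\frac{\log Q_j}{7\psi_j},
 \qquad
 \sum_{Q_j^{2/3}<n\le Q_{j+1}^{2/3}}\frac1{n\psi(n)}\le\frac{7\log Q_j}{\psi_j}.
\]
The first inequality and Lemma~\ref{lem7} show that $\sum_j(\log Q_j)/\psi_j<\infty$. The second inequality then contradicts \eqref{div}.

Lemma~\ref{lem6} now applies to $B$. Since $0\in\Sigma(B)$, there is $q\ge1$ such that $\Sigma(B)$ contains every large multiple of $q$. Some residue class modulo $q$ contains infinitely many elements of $A\setminus B$. Choose two of them, $a>a'$, with $a-a'$ large. Then $a=a'+\sigma(F)$ for a nonempty finite set $F\subseteq B$. This expresses $a$ as a sum of distinct smaller elements of $A$, contrary to the assumption that $A$ is sum-free. Hence (a) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} V. Bergelson and D. Simmons, New examples of complete sets, with connections to a Diophantine theorem of Furstenberg, Acta Arith. 177 (2017), 101--131.

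\bibitem{Bloom} T. F. Bloom, Erd\H{o}s Problem \#876, \url{https://www.erdosproblems.com/876}.

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, Completeness properties of perturbed sequences, J. Number Theory 13 (1981), 446--455.

\bibitem{Cassels} J. W. S. Cassels, On the representation of integers as the sums of distinct summands taken from a fixed set, Acta Sci. Math. (Szeged) 21 (1960), 111--124.

\bibitem{CYZ} S.-Q. Chen, Q.-H. Yang and L. Zhao, On a problem of Erd\H{o}s and Graham related to restricted order, arXiv:2611.33191.

\bibitem{Chen} Y.-G. Chen, On subset sums of a fixed set, Acta Arith. 106 (2003), 207--211.

\bibitem{DEM} J.-M. Deshouillers, P. Erd\H{o}s and G. Melfi, On a question about sum-free sequences, Discrete Math. 200 (1999), 49--54.

\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar and R. \v S\'amal, A quadratic lower bound for subset sums, Acta Arith. 129 (2007), 187--195.

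\bibitem{Erdos62a} P. Erd\H{o}s, On the representation of large integers as sums of distinct summands taken from a fixed set, Acta Arith. 7 (1962), 345--354.

\bibitem{Erdos62b} P. Erd\H{o}s, Remarks on number theory III. Some problems in additive number theory (in Hungarian), Mat. Lapok 13 (1962), 28--38.

\bibitem{Erdos98} P. Erd\H{o}s, Some of my new and almost new problems and results in combinatorial number theory, in: Number Theory (Eger, 1996), de Gruyter, Berlin, 1998, 169--180.

\bibitem{EG} P. Erd\H{o}s and R. L. Graham, Old and New Problems and Results in Combinatorial Number Theory, Monogr. Enseign. Math. 28, Geneva, 1980.

\bibitem{Fan} S. Fan, Strongly complete sets and a conjecture of Erd\H{o}s, arXiv:2607.14071.

\bibitem{Folkman} J. Folkman, On the representation of integers as sums of distinct terms from a fixed sequence, Canad. J. Math. 18 (1966), 643--655.

\bibitem{Hegyvari} N. Hegyv\'ari, On the representation of integers as sums of distinct terms from a fixed set, Acta Arith. 92 (2000), 99--104.

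\bibitem{Kneser} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, Math. Z. 58 (1953), 459--484.

\bibitem{LS} T. \L uczak and T. Schoen, On the maximal density of sum-free sets, Acta Arith. 95 (2000), 225--229.

\bibitem{Sarkozy} A. S\'ark\"ozy, Finite addition theorems, II, J. Number Theory 48 (1994), 197--218.

\bibitem{SV} E. Szemer\'edi and V. Vu, Long arithmetic progressions in sumsets: thresholds and bounds, J. Amer. Math. Soc. 19 (2006), 119--169.

\bibitem{Pert} Subcompleteness under subexponential perturbations, preprint, arXiv:2612.09355.

\end{thebibliography}

\end{document}
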